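\documentclass[a4paper,12pt,fleqn]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\Lb}[1]{\mathcal{L}_{#1}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dom}{\trianglelefteq}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{rem}{Remark}

\begin{document}

\title{Complete symmetric varieties need not be projectively normal in positive characteristic}
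\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the wonderful compactification of an adjoint symmetric space. In characteristic zero, $X$ is projectively normal for every ample line bundle, as Chiriv\`{i} and Maffei proved in answer to a question of Faltings. We show that this is false in every odd characteristic. Section rings of very ample line bundles can need generators of arbitrarily large degree, and passing to a fixed power of the line bundle does not help. Hence complete symmetric varieties have no characteristic free standard monomial theory of the classical kind. The same failure occurs on smooth Fano compactifications of $\PGL_M$ in every positive characteristic.
\end{abstract}

\section{Introduction}

Let $\Lb{}$ be an ample line bundle on a flag variety $G/B$. Standard monomial theory provides a basis of $H^0(G/B,\Lb{})$ such that certain monomials of degree $n$ in its elements form a basis of $H^0(G/B,\Lb{}^n)$, see \cite{Li98}. The construction works in all characteristics. One of its first consequences is projective normality: the section ring is generated in degree one.

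A long-standing aim is to carry this theory over to the wonderful compactification $X$ of a symmetric space \cite{CP83,DS99}, also called a complete symmetric variety. Chiriv\`{i} and Maffei \cite{CM03} construct a basis of each space of sections on $X$. For group compactifications, Appel \cite{Ap05} proves in arbitrary characteristic that this basis is compatible with all $B\times B$-orbit closures. Its elements are products of equations of boundary divisors with lifts of path vectors. So the basis of $H^0(X,\Lb{}^n)$ is not given by monomials in sections of $\Lb{}$. We say that $(X,\Lb{})$ has a \textbf{classical standard monomial theory} only if bases of such monomials exist for all $n$.

For this, the cone over $X$ has to be normal. The question of its normality was raised by Faltings \cite{Fa97}. In characteristic zero the answer is affirmative, by Kannan \cite{Ka02} for groups and by Chiriv\`{i} and Maffei \cite{CM04} for all symmetric spaces. Further wonderful varieties are treated in \cite{BGM16}. In positive characteristic, it is pointed out in \cite{CM04}, following De Concini, that the multiplication of sections need not be surjective because of results of Bruns \cite{Br91} on powers of determinantal ideals. Those examples come from minors of a single size, which are sections of line bundles that are not ample. To our knowledge, the question has remained open for ample line bundles. There was reason to expect a positive answer, since $X$ is smooth and Frobenius split and its spaces of sections have good filtrations \cite{DS99}.

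We prove that the answer is negative in every odd characteristic $p$, that is, in every positive characteristic covered by the construction in \cite{DS99}. The examples are the wonderful compactifications of
\[
\PGL_N/\mathrm{P}(\GL_r\times\GL_{N-r}),
\]
and the failure is unbounded. For every $d$ we find one of these varieties and a very ample line bundle $\Lb{}$ on it such that the section ring of each of $\Lb{},\Lb{}^2,\ldots,\Lb{}^d$ needs generators in all the degrees $p,p^2,\ldots,p^d$ (Theorem \ref{main} and Corollary \ref{unbounded}). In every positive characteristic, including two, we prove the same for certain smooth Fano compactifications of $\PGL_M$ of Picard number two (Theorem \ref{group}). So the analogue for reductive groups of Oda's conjecture on smooth projective toric varieties is false in positive characteristic; for the toric conjecture see \cite{CL26}. Our method does not decide the case of the wonderful compactification of a group.

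\vspace{1ex}

The second section recalls the local structure of the symmetric varieties above and describes their projective embeddings.

The third section collects the known results on products of minors, tilting modules and skew Howe duality that we use.

In the fourth section we describe the sections on $X$ by minors of an idempotent matrix. Taking leading terms maps the section ring onto a ring spanned by products of minors of a matrix of rank $r$.

The fifth section contains the main argument. The Frobenius trace of a Grassmannian yields a vector in an exterior algebra whose translates under the Howe dual group avoid many weights. A congruence then shows that these avoided weights include the weights of all products of sections of lower degree.

In the last section we apply this to complete symmetric varieties and to group compactifications.

\section{Complete symmetric varieties}

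Throughout, $\kk$ is an algebraically closed field of characteristic $p>0$. In this section and in Section \ref{sections} we assume $p\neq 2$.

Let $E=\kk^N$ with basis $e_1,\ldots,e_N$, let $N>2r\geq 2$, and write $i'=N+1-i$. The group $G=\PGL(E)$ acts transitively by conjugation on the variety $X^\circ$ of idempotent endomorphisms of $E$ of rank $r$. For $u\in(\kk^*)^r$ put
\[
f_i=e_i+u_ie_{i'},\qquad \xi_i=e_{i'}^*+u_ie_i^*,\qquad
x(u)=\sum_{i=1}^r \frac{1}{2u_i}\,f_i\otimes\xi_i .
\]
As $\xi_i(f_j)=2u_i\delta_{ij}$, we have $x(u)\in X^\circ$. The stabilizer of $x_0=x(1,\ldots,1)$ is the fixed group of the involution of $G$ given by conjugation with $2x_0-1$. Thus $X^\circ$ is the adjoint symmetric space $\PGL_N/\mathrm{P}(\GL_r\times\GL_{N-r})$.

The points $x(u)$ form the orbit of $x_0$ under a maximal split torus. The inverses of the simple restricted roots are the following coordinates on this orbit:
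\[
z_j=u_j/u_{j+1}\quad (j<r),\qquad z_r=u_r .
\]
So $u_i=z_i\cdots z_r$. Let $P\subset G$ be the stabilizer of the standard flag with dimensions $1,\ldots,r,N-r,\ldots,N-1$, and let $U^-$ be the unipotent radical of the opposite parabolic subgroup. We denote the wonderful compactification of $X^\circ$ by $X=X(r,N)$.

\begin{prop}[Section 3, in particular Theorem 3.9, in \cite{DS99}]
\label{local}
\mbox{}
\begin{enumerate}
\item $X$ is smooth and projective. The complement of $X^\circ$ is the union of $r$ smooth $G$-stable divisors $S_1,\ldots,S_r$ with normal crossings.
\item The unique closed orbit is $Y=S_1\cap\cdots\cap S_r\cong G/P$.
\item The map $z\mapsto x(u)$ extends to $\A^r$, and the induced map $U^-\times\A^r\to X$ is an open immersion. Its image meets every $G$-orbit, and on it $S_j$ has the equation $z_j=0$. The origin $o\in\A^r$ is the point of $Y$ fixed by $P$.
\end{enumerate}
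\end{prop}

\begin{notation}
For $\lambda\in\Z^r$ let
\[
\Lb\lambda=\oo_X\Bigl(\sum_{j=1}^r(\lambda_1+\cdots+\lambda_j)S_j\Bigr).
\]
We regard its sections as functions on $X^\circ$. Write $\mu\leq\lambda$ if $\mu_1+\cdots+\mu_j\leq\lambda_1+\cdots+\lambda_j$ for all $j$. For partitions, write $\mu\dom\lambda$ if in addition the sizes $|\mu|$ and $|\lambda|$ agree. This is the dominance order. Exponents in a partition or a weight denote repeated entries.
\end{notation}

\begin{lemma}
\label{embedding}
For $1\leq i\leq r$, the $i\times i$ minors of $x\in X^\circ$ are sections of $\Lb{(1^i)}$ and generate this line bundle. The resulting morphisms $\psi_i:X\to\P(\End(\Lambda^iE))$ define a closed immersion $\psi=(\psi_1,\ldots,\psi_r)$. In particular, $\Lb\lambda$ is very ample if $\lambda_1>\cdots>\lambda_r>0$.
\end{lemma}

\begin{proof}
For $J\subseteq\{1,\ldots,r\}$ let $u_J$ be the product of the $u_j$ with $j\in J$, and let $f_J$ and $\xi_J$ be the corresponding exterior products. Then
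\begin{equation}\label{wedge}
2^i\,u_1\cdots u_i\;\Lambda^i x(u)=\sum_{|J|=i}\frac{u_1\cdots u_i}{u_J}\;f_J\otimes\xi_J .
\end{equation}
Each coefficient on the right is a monomial in $z$. It is constant only for $J=\{1,\ldots,i\}$, and for $i<r$ and $J=\{1,\ldots,i-1,i+1\}$ it is $z_i$. The $f_J$ are linearly independent at every point of $\A^r$, and so are the $\xi_J$. Hence \eqref{wedge} is regular and nowhere zero on $\A^r$. Since $u_1\cdots u_i=\prod_jz_j^{\min(i,j)}$, the first assertion follows from Proposition \ref{local} by equivariance.

We have $\psi_i(o)=[e_1\wedge\cdots\wedge e_i\otimes e_{1'}^*\wedge\cdots\wedge e_{i'}^*]$. So on $Y$ the map $\psi_i$ is the Segre product of the Pl\"ucker maps of the subspaces of dimensions $i$ and $N-i$. In particular, $\psi|_Y$ is a closed immersion.

Next we check that $\psi^{-1}(\psi(Y))=Y$. It suffices to consider points $z\neq o$ of $\A^r$. If $z_i\neq0$ for some $i<r$, then the tensor \eqref{wedge} has rank at least two. If $z_r\neq0$, then $\xi_r(f_r)=2z_r\neq0$, so the subspaces of $E$ and $E^*$ determined by $\psi_r(z)$ are not orthogonal. Neither happens on $\psi(Y)$.

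The differential of $\psi$ at $o$ is equivariant for the diagonal torus. The weights of $T_oY$ are distinct roots. The vectors $\partial/\partial z_j$ with $j<r$ have distinct weights which are not roots, and their images are non-zero by \eqref{wedge}. The vector $\partial/\partial z_r$ has the same weight as one root direction in $T_oY$. Along the two corresponding curves, the factors $e_r$ and $e_{r'}^*$ of $\psi_r(o)$ are replaced by
\[
(e_r+te_{r'},\ e_{r'}^*+te_r^*)\quad\mbox{and}\quad(e_r+te_{r'},\ e_{r'}^*-te_r^*),
\]
respectively. The two tangent vectors are independent because $p\neq2$. So the differential is injective.

Thus the fibre of the proper map $\psi$ over $\psi(o)$ is a reduced point, and $\psi$ is a closed immersion over a $G$-stable open neighbourhood of $\psi(o)$. The preimage of this neighbourhood contains the unique closed orbit, so it is $X$.
\end{proof}

\section{Standard monomials for matrices}

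Let $V=\kk^M$. For a sequence $\kappa=(\kappa_1,\kappa_2,\ldots)$ of non-negative integers, almost all zero, put
\[
\Lambda^\kappa=\Lambda^{\kappa_1}V\otimes\Lambda^{\kappa_2}V\otimes\cdots .
\]
The conjugate of a partition $\nu$ is denoted by $\nu'$. A product of minors has \textbf{shape} $\nu$ if the sizes of its factors are the column lengths $\nu'_1,\nu'_2,\ldots$ of $\nu$. The products of shape $\nu$ span the space $C(\nu)\subset\kk[\End(V)]$ of matrix coefficients of the $\GL(V)$-module $\Lambda^{\nu'}$.

\begin{defi}
For a partition $\lambda$ with at most $M$ rows, let $\Pi(\lambda)$ be the set of partitions $\nu\dom\lambda$ with at most $M$ rows, and let
\[
F(\lambda)=\sum_{\nu\in\Pi(\lambda)}C(\nu).
\]
Let $F_r(\lambda)$ be the restriction of $F(\lambda)$ to the matrices of rank at most $r$.
\end{defi}

Shapes add under multiplication, so $\bigoplus_nF(n\lambda)$ and $\bigoplus_nF_r(n\lambda)$ are graded algebras. Let $I_{r+1}$ be the ideal of all functions vanishing on the matrices of rank at most $r$.

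\begin{prop}[Straightening law, \cite{DRS74,DEP80}]
\label{straight}
The standard bitableaux form a basis of $\kk[\End(V)]$, and those with more than $r$ rows form a basis of $I_{r+1}$. A product of minors of shape $\nu$ is a linear combination of standard bitableaux of shapes $\dom\nu$. Consequently, $F(\lambda)\cap I_{r+1}$ is the sum of the $C(\nu)$ such that $\nu\in\Pi(\lambda)$ has more than $r$ rows.
\end{prop}

The set $\Pi(\lambda)$ is a saturated set of dominant weights. Write $T(\nu)$ for the indecomposable tilting module of highest weight $\nu$. The second part of the next proposition is the double centralizer property of a full tilting module for the generalized Schur algebra of $\Pi(\lambda)$.

\begin{prop}[\cite{Do93,Ri91}]
\label{tilting}
\mbox{}
\begin{enumerate}
\item $\Lambda^{\nu'}$ is the direct sum of one copy of $T(\nu)$ and of modules $T(\mu)$ with $\mu\dom\nu$, $\mu\neq\nu$.
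\item Let $T=\bigoplus_{\nu\in\Pi(\lambda)}\Lambda^{\nu'}$ and $R=\End_{\GL(V)}(T)$. Then $\End_R(T)$ is spanned by the image of $\GL(V)$.
\end{enumerate}
\end{prop}

Let $W$ be a second vector space with a fixed basis. The $\GL(W)$-weight space of weight $\kappa$ in $\Lambda(V\otimes W)$ is $\Lambda^\kappa$. Skew Howe duality holds in every characteristic.

\begin{prop}[Section 3 in \cite{Do93}, and \cite{AR96}]
\label{howe}
The algebra of all $\GL(V)$-endomorphisms of $\Lambda(V\otimes W)$ is spanned by the image of $\GL(W)$.
\end{prop}

\begin{prop}[Theorems 2.2.5 and 3.1.2 in \cite{BK05}]
\label{flag}
Partial flag varieties are Frobenius split. On them, the multiplication of sections of globally generated line bundles is surjective.
\end{prop}

The following lemma is a special case of known results on dominant dimension for quasi-hereditary algebras with a duality, see \cite{FK11,HX21,CE22}. We give a direct proof.

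\begin{lemma}
\label{separate}
Let $\D\subseteq\Pi(\lambda)$ be such that $F(\lambda)=\sum_{\nu\in\D}C(\nu)$. Then for every $\eta\in\Pi(\lambda)$ and every non-zero $v\in\Lambda^{\eta'}$ there are $\nu\in\D$ and a $\GL(V)$-homomorphism $\Lambda^{\eta'}\to\Lambda^{\nu'}$ which does not vanish on $v$.
\end{lemma}

\begin{proof}
Take $T$ and $R$ as in Proposition \ref{tilting}, and let $\epsilon_\nu\in R$ be the projection onto $\Lambda^{\nu'}$. If the assertion fails, then $\epsilon_\nu Rv=0$ for all $\nu\in\D$. Choose a simple $R$-submodule $K\subseteq Rv$.

Equip $T$ with the bilinear form for which the monomial basis is orthonormal. The adjoint of $g\in\GL(V)$ is its transpose. So taking adjoints is an anti-involution of $R$ which fixes every $\epsilon_\nu$. It defines a duality on $R$-modules which preserves the numbers $\dim\epsilon_\nu K$ and for which $T$ is self-dual.

The simple $R$-modules correspond to the summands $T(\mu)$ of $T$. If $K$ corresponds to $T(\mu)$, then $\dim\epsilon_\nu K$ is the multiplicity of $T(\mu)$ in $\Lambda^{\nu'}$. By the first part of Proposition \ref{tilting}, these numbers determine $\mu$. Hence $K$ is self-dual, and dualizing $K\subseteq T$ gives a surjection $T\to K$.

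The composition $\varphi:T\to K\to T$ is a non-zero element of $\End_R(T)$. For $\nu\in\D$ we have $\varphi(\epsilon_\nu T)=\epsilon_\nu K=0$. Write $\varphi=\sum c_ig_i$ with $g_i\in\GL(V)$. The linear form $f\mapsto\sum c_if(g_i)$ then vanishes on $C(\nu)$ for all $\nu\in\D$. It does not vanish on $F(\lambda)$, the space of matrix coefficients of $T$. This contradicts the hypothesis.
\end{proof}

\section{The sections of $\Lb\lambda$ on $X$}
\label{sections}

We first write down generators for the sections on $X=X(r,N)$. As in \cite{DS99,CM03,Ap05}, we filter by the order of vanishing along the closed orbit.

\begin{prop}
\label{span}
For $\lambda\in\Z^r$, the space $H^0(X,\Lb\lambda)$ is spanned by the products of minors of $x\in X^\circ$ whose shape $\mu$ has at most $r$ rows and satisfies $\mu\leq\lambda$.
\end{prop}

\begin{proof}
Let $\I$ be the ideal sheaf of $Y$. The spaces $H^0(X,\Lb\lambda\otimes\I^d)$ form a descending filtration which ends with zero. As the $S_j$ cross normally,
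\[
\Lb\lambda\otimes\I^d/\I^{d+1}\cong\bigoplus_\mu\Lb\mu|_Y .
\]
Here the sum runs over all $\mu\leq\lambda$ in $\Z^r$ such that $\Lb\mu=\Lb\lambda(-\sum_j d_jS_j)$ with $\sum_jd_j=d$.

By the description of $\psi|_Y$, the bundle $\Lb\mu|_Y$ has the weight
\[
(\mu_1,\ldots,\mu_r,0,\ldots,0,-\mu_r,\ldots,-\mu_1).
\]
Since $N>2r$, it has non-zero sections only if $\mu$ is a partition. In that case the products of minors of shape $\mu$ lie in $H^0(X,\Lb\mu)\subseteq H^0(X,\Lb\lambda\otimes\I^d)$ by Lemma \ref{embedding}. They restrict to the products of Pl\"ucker coordinates, which span $H^0(Y,\Lb\mu)$ by Proposition \ref{flag}. So the given products span every quotient of the filtration.
\end{proof}

\begin{cor}
\label{leading}
Let $\lambda$ be a partition with at most $r$ rows, and let $r\leq M\leq N/2$. There is a surjective homomorphism of graded algebras
\[
\bigoplus_{n\geq0}H^0(X,\Lb{n\lambda})\longrightarrow\bigoplus_{n\geq0}F_r(n\lambda),
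\]
where the right hand side is formed with $M\times M$ matrices.
\end{cor}

\begin{proof}
Let $y$ be an $M\times M$ matrix of rank $r$. Such matrices are dense among those of rank at most $r$. Regard $y$ as an endomorphism of $E$ by placing it in the rows $1,\ldots,M$ and the columns $M+1,\ldots,2M$. Then $y^2=0$. Choose an idempotent $x$ with the same image as $y$. We have $xy=y$ and $yx=0$, so $x+ty\in X^\circ$ for all $t\in\kk$.

Let $f\in H^0(X,\Lb{n\lambda})$. By Proposition \ref{span}, $f(x+ty)$ is a polynomial in $t$ of degree at most $n|\lambda|$. Let $\bar f(y)$ be its coefficient of $t^{n|\lambda|}$. The map $f\mapsto\bar f(y)$ is linear and compatible with products.

Suppose that $f$ is a product of minors of shape $\mu\leq n\lambda$. If $|\mu|<n|\lambda|$, then $\bar f=0$. Otherwise $\mu\dom n\lambda$, and $\bar f$ is the same product of minors, evaluated at $y$. Thus $\bar f$ does not depend on the choice of $x$, it lies in $F_r(n\lambda)$, and every generator of $F_r(n\lambda)$ is obtained.
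\end{proof}

\section{An obstruction in positive characteristic}

In this section $p$ is any prime, and $q=p^e$ with $e\geq1$. We begin by finding a Frobenius twist inside a tensor power of an exterior power.

\begin{lemma}
\label{twist}
Let $W_0=\kk^m$, $1\leq\ell<m$, and $s=(q-1)m+q$. Then $(\Lambda^\ell W_0)^{\otimes s}$ has a $\GL(W_0)$-submodule whose weights are exactly the permutations of
\[
(q^\ell,0^{m-\ell})+(q-1)\ell\cdot(1^m).
\]
Here $(q^\ell,0^{m-\ell})$ has $\ell$ entries equal to $q$.
\end{lemma}

\begin{proof}
Let $\Gr$ be the Grassmannian of $\ell$-dimensional subspaces of $W_0$. Its canonical bundle is $\omega=\oo(-m)$, and $H^0(\Gr,\oo(1))=\Lambda^\ell W_0^*$. Let $\mathrm{Fr}$ be the absolute Frobenius morphism. The trace map $\mathrm{Fr}^e_*\omega\to\omega$ is $\SL(W_0)$-equivariant. It is dual to $\oo\to\mathrm{Fr}^e_*\oo$, so it is a split surjection of sheaves by Proposition \ref{flag}.

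Tensor the trace map with $\oo(m+1)$ and take global sections. As $q(m+1)-m=s$, we obtain the second of two surjections of $\SL(W_0)$-modules
\[
(\Lambda^\ell W_0^*)^{\otimes s}\longrightarrow H^0(\Gr,\oo(s))\longrightarrow(\Lambda^\ell W_0^*)^{(e)} .
\]
The first is multiplication, and $(e)$ denotes the $e$-th Frobenius twist. Dually, $(\Lambda^\ell W_0)^{(e)}$ is an $\SL(W_0)$-submodule of $(\Lambda^\ell W_0)^{\otimes s}$. It is also stable under scalars. Its $\GL(W_0)$-weights are therefore the permutations of $(q^\ell,0^{m-\ell})+\gamma\cdot(1^m)$, where $q\ell+\gamma m=s\ell$. This gives $\gamma=(q-1)\ell$.
\end{proof}

\begin{lemma}
\label{vector}
Let $1\leq\ell<m$, $c\geq0$ and $\dim W\geq m+c$. Let $a>(q-1)\ell$ and $M\geq a+qm$, and put
\[
\kappa=\bigl((a+q)^\ell,\ a^{m-\ell},\ 1^c,\ 0,\ldots,0\bigr).
\]
There is a non-zero vector $v\in\Lambda^\kappa\subset\Lambda(V\otimes W)$ with the following property. Let $\mu$ be a weight of the $\GL(W)$-module generated by $v$ such that
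\[
\sum_j\max(\mu_j-a,0)\geq q\ell .
\]
Then exactly $\ell$ entries of $\mu$ equal $a+q$, and all others are at most $a$.
\end{lemma}

\begin{proof}
Let $w_1,w_2,\ldots$ be the basis of $W$, and let $W_0$ be the span of $w_1,\ldots,w_m$. We embed $\GL(W_0)$ in $\GL(W)$ by letting it fix the remaining basis vectors. Take $s$ as in Lemma \ref{twist}, and let $v_0$ be a vector of highest weight in the submodule found there. Put $d=a-(q-1)\ell\geq1$. Then
\[
d+s=a+q+(q-1)(m-\ell)\leq a+qm\leq M .
\]
As a $\GL(W)$-module, $\Lambda(V\otimes W)\cong(\Lambda W)^{\otimes M}$. So we can define
\[
v=(w_1\wedge\cdots\wedge w_{m+c})\otimes(w_1\wedge\cdots\wedge w_m)^{\otimes(d-1)}\otimes v_0\otimes1^{\otimes(M-d-s)} .
\]
This vector has weight $\kappa$. The upper unitriangular subgroup of $\GL(W)$ stabilizes $W_0$ and fixes each of the displayed factors. So $v$ is a highest weight vector. The group $\GL(W_0)$ acts on each of the first $d$ factors by the determinant. Therefore:
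\begin{itemize}
\item[$(*)$] In every weight of the $\GL(W_0)$-module generated by $v$, each of the first $m$ entries is $a$ or $a+q$.
\end{itemize}

Let $\mu$ be as in the statement. After a permutation we may assume that $\mu$ is dominant. Let $b\geq1$ be the number of its entries which exceed $a$. Then
\[
ba+q\ell\ \leq\ \mu_1+\cdots+\mu_b\ \leq\ \kappa_1+\cdots+\kappa_b\ \leq\ ba+q\ell .
\]
So equality holds throughout. As $a\geq2$, equality in the last step forces $\ell\leq b\leq m$.

Equality in the middle step means that $\kappa-\mu$ does not involve the $b$-th simple root. The weight space of $\mu$ is spanned by products of divided powers of negative root vectors applied to $v$. Hence only roots of the Levi subgroup $\GL_b\times\GL_{\dim W-b}$ occur in these products. Its two factors commute, so we may apply the operators from $\GL_b$ first. It follows that $(\mu_1,\ldots,\mu_b,\kappa_{b+1},\kappa_{b+2},\ldots)$ is a weight of the $\GL_b$-module generated by $v$. As $\GL_b\subseteq\GL(W_0)$, property $(*)$ gives $\mu_1=\cdots=\mu_b=a+q$. Equality in the first step now gives $b=\ell$.
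\end{proof}

\begin{defi}
A graded algebra $\bigoplus_{n\geq0}A_n$ with $A_0=\kk$ \textbf{needs a generator in degree $n$} if $A_n\neq\sum_{0<i<n}A_iA_{n-i}$.
\end{defi}

If a graded quotient needs a generator in degree $n$, then so does the algebra itself.

\begin{prop}
\label{obstruction}
Let $r=a+q$, and let $\lambda$ be a partition with at most $r$ rows. Assume that $\tau=\lambda_{a+1}+\cdots+\lambda_r$ is not divisible by $q$, and put $n=q/\gcd(q,\tau)$. Assume furthermore that
\begin{enumerate}
\item $\lambda_1,\ldots,\lambda_a$ are either strictly decreasing or all equal,
\item $a>(q-1)\tau$, and
\item $M\geq a+qn\lambda_1$.
\end{enumerate}
Then $\bigoplus_iF_r(i\lambda)$ needs a generator in degree $n$.
\end{prop}

\begin{proof}
Note that $n\geq2$ is the least positive integer such that $q$ divides $n\tau$. Put $h=\lambda_1+\cdots+\lambda_a$, and define integers $\ell$, $m$, $c$ by
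\[
n\tau=q\ell,\qquad nh=am+c,\qquad 0\leq c<a .
\]
Then $1\leq\ell\leq\tau$ and $n\lambda_a\leq m\leq n\lambda_1$. We have $\tau\leq q\lambda_a$, and equality is excluded by the hypothesis on $\tau$. So $\ell<m$, and
\[
\eta=(m+c,\ \underbrace{m,\ldots,m}_{a-1},\ \underbrace{\ell,\ldots,\ell}_{q}\,)
\]
is a partition of $n|\lambda|$.

We claim that $\eta\dom n\lambda$. The sums of the first $a$ parts agree. For $a<j\leq r$, the inequality for the first $j$ parts holds because $\ell$ is the average of the weakly decreasing numbers $n\lambda_{a+1},\ldots,n\lambda_r$. Now let $1\leq j<a$. If $\lambda_1=\cdots=\lambda_a$, then $c=0$ and the sums of the first $j$ parts agree. Otherwise the numbers $\lambda_i+i$ with $i\leq a$ are weakly decreasing. Comparing the average of the first $j$ of them with the average of all of them gives
\[
n(\lambda_1+\cdots+\lambda_j)\ \geq\ \frac{j}{a}\,nh+\frac{n\,j(a-j)}{2}\ \geq\ jm+(a-1)\ \geq\ jm+c .
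\]
This proves the claim.

Let $\dim W=n\lambda_1$, which is at least $m+c$ by the claim. The hypotheses of Lemma \ref{vector} are satisfied, with $\kappa=\eta'$. Let $v\in\Lambda^{\eta'}$ be the vector constructed there.

Let $\D$ be the set of those $\nu\in\Pi(n\lambda)$ which have more than $r$ rows or can be written as
\begin{equation}\label{split}
\nu=\alpha+\beta,\qquad \alpha\dom i\lambda,\quad \beta\dom(n-i)\lambda,\quad 0<i<n,
\end{equation}
with partitions $\alpha$ and $\beta$. Suppose that no generator is needed in degree $n$. Then Proposition \ref{straight} gives $F(n\lambda)=\sum_{\nu\in\D}C(\nu)$. By Lemma \ref{separate} there are $\nu\in\D$ and a $\GL(V)$-homomorphism $\Lambda^{\eta'}\to\Lambda^{\nu'}$ which does not vanish on $v$. As $\nu$ has at most $n\lambda_1$ columns, both modules are weight spaces of $\Lambda(V\otimes W)$. Extend the homomorphism by zero to the other weight spaces. Proposition \ref{howe} then shows that $\nu'$ is a weight of the $\GL(W)$-module generated by $v$.

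For a partition $\mu$ let
\[
\delta(\mu)=\mu_{a+1}+\mu_{a+2}+\cdots=\sum_j\max(\mu'_j-a,0)
\]
be the number of boxes below row $a$. From $\nu\dom n\lambda$ we get $\delta(\nu)\geq n\tau=q\ell$. So by Lemma \ref{vector}, every column of $\nu$ of length greater than $a$ has length exactly $a+q=r$, and $\delta(\nu)=n\tau$.

In particular $\nu$ has only $r$ rows, so it has a decomposition \eqref{split}. There we have $\delta(\alpha)\geq i\tau$ and $\delta(\beta)\geq(n-i)\tau$. The sum of these two numbers is $n\tau$, hence $\delta(\alpha)=i\tau$. On the other hand, each column of $\alpha$ is a column of $\nu$, and so it contributes $0$ or $q$ to $\delta(\alpha)$. Thus $q$ divides $i\tau$. This contradicts the minimality of $n$.
\end{proof}

\section{Projective normality}

We now return to the complete symmetric variety $X(r,N)$.

\begin{thm}
\label{main}
Let $p$ be odd, let $q\leq r$ be a power of $p$, and let $\lambda_1>\cdots>\lambda_r>0$ be integers. Let $\tau$ be the sum of the last $q$ of them. Assume that
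\[
q\nmid\tau,\qquad r>q\tau,\qquad N\geq2(r+q^2\lambda_1).
\]
Then $\Lb\lambda$ is very ample on $X=X(r,N)$, and its section ring needs a generator in degree $q/\gcd(q,\tau)\geq p$. In particular, the cone over $X\subset\P(H^0(X,\Lb\lambda)^*)$ is not normal, and $(X,\Lb\lambda)$ has no classical standard monomial theory.
\end{thm}

\begin{proof}
The line bundle is very ample by Lemma \ref{embedding}. Put $a=r-q$ and $M=r+q^2\lambda_1$. As $\tau\geq q$, we have $a>q\tau-q\geq(q-1)\tau$. So Proposition \ref{obstruction} applies, and by Corollary \ref{leading} the section ring needs a generator in the stated degree. As $X$ is smooth, the section ring is the normalization of its subring generated in degree one. That subring is the coordinate ring of the cone.
\end{proof}

For example, in characteristic three we may take $X(22,458)$, $q=3$ and $\lambda=(23,22,\ldots,5,4,2,1)$, so that $\tau=7$. Then
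\[
H^0(X,\Lb\lambda)\otimes H^0(X,\Lb\lambda^2)\longrightarrow H^0(X,\Lb\lambda^3)
\]
is not surjective. The same family of weights gives the following.

\begin{cor}
\label{unbounded}
Let $d\geq3$ and $\lambda=(r+1,r,\ldots,5,4,2,1)$. Let $r$ be large in terms of $d$, and let $N$ be large in terms of $r$ and $d$. Then, in every odd characteristic $p\leq d$ and for every $1\leq k\leq d$, the section ring of the very ample line bundle $\Lb\lambda^k$ on $X(r,N)$ needs generators in all the degrees $p,p^2,\ldots,p^d$.
\end{cor}

\begin{proof}
Let $q$ be a power of $p$ with $3\leq q\leq r$. The last $q$ parts of $\lambda$ have the sum
\[
\tau_q=\tfrac12(q+1)(q+2)-3\equiv-2\pmod p,
\]
and $\tau_q\leq q^2$. Given $1\leq j\leq d$, let $q$ be $p^j$ times the largest power of $p$ dividing $k$. Then $q/\gcd(q,k\tau_q)=p^j$ and $q\leq Q$, where $Q=d^{d+1}$. Theorem \ref{main} applies to $k\lambda$ as soon as $r>dQ^3$ and $N\geq2(r+dQ^2(r+1))$.
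\end{proof}

\begin{rem}
Take the same $\lambda$, let $q=p$, and let $N\geq r^2$. Theorem \ref{main} shows that $\Lb\lambda^k$ is not normally generated for any $k<r/p^3$ prime to $p$. So in characteristic $p$, a bound beyond which all powers of ample line bundles are normally generated has to grow at least linearly with the rank. In characteristic zero the bound is one \cite{CM04}.
\end{rem}

Finally we turn to group compactifications, and $p$ is again any prime. Let $V'$ be a second copy of $V=\kk^M$, and let $\Gr$ be the Grassmannian of $M$-dimensional subspaces of $V\oplus V'$. Let $\Gm$ act by scaling $V'$. On the open set of graphs of linear maps $V\to V'$, the Pl\"ucker coordinates $p_I$ are the minors of sizes $0,\ldots,M$, up to sign. We call the size of the minor the weight of $p_I$.

For $1\leq t\leq M-2$, let $Z(t,M)$ be the GIT quotient of $\Gr$ by $\Gm$ at a level strictly between $t$ and $t+1$. These quotients are studied by Thaddeus in \cite{Th99}. We check that the properties we need hold in every characteristic.

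\begin{lemma}
\label{quotient}
$Z=Z(t,M)$ is a smooth projective equivariant compactification of $\PGL_M$. The group $\Pic(Z)$ has a basis $\mathcal A,\mathcal B$ such that for all $b,b'\geq1$ the line bundle $\mathcal A^b\otimes\mathcal B^{b'}$ is very ample, with section ring
\[
\bigoplus_nF(n\lambda),\qquad \lambda=(\underbrace{b+b',\ldots,b+b'}_{t},\ b').
\]
If $M=2t+1$, then $Z$ is a Fano variety.
\end{lemma}

\begin{proof}
A point is semistable if and only if it has a non-zero coordinate of weight at most $t$ and one of weight at least $t+1$. By basis exchange, it then has non-zero coordinates $p_I$ and $p_J$ of weights $t$ and $t+1$ such that $I$ and $J$ differ in one index. On the affine open set $p_Ip_J\neq0$, the function $y=p_J/p_I$ is a unit of weight one. So this set is the product of $\Gm$ with its quotient. Hence $Z$ is smooth, and the semistable locus is a $\Gm$-torsor over $Z$. The graphs of isomorphisms give an open $\PGL_M\times\PGL_M$-orbit isomorphic to $\PGL_M$.

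The unstable locus consists of the subspaces which meet $V'$ in dimension at least $t+1$ or $V$ in dimension at least $M-t$. Its components have codimensions $(t+1)^2$ and $(M-t)^2$, both at least four. So $\Pic(Z)=\Pic^{\Gm}(\Gr)\cong\Z^2$, and sections on $Z$ are invariant sections on $\Gr$. Let $\mathcal A$ and $\mathcal B$ be the line bundles whose sections are spanned by the Pl\"ucker coordinates of weights $t$ and $t+1$. By Proposition \ref{flag}, the sections of $(\mathcal A^b\otimes\mathcal B^{b'})^n$ are spanned by the products of at most $n(b+b')$ minors of total size $n|\lambda|$. The shapes of these products are exactly the elements of $\Pi(n\lambda)$.

The matrix coordinates of the big cell $p_I\neq0$ have weights $0$, $1$ and $-1$. The invariant functions on $p_Ip_J\neq0$ are generated by the coordinates of weight zero, the quotients $y'/y$ with $y'$ a coordinate of weight one, and the products $xy$ with $x$ a coordinate of weight $-1$. Up to sign, $xy$ differs from a $2\times2$ minor of weight zero by a product of two coordinates of weight zero. So all invariant functions are polynomials in the $p_K/p_I$ with $p_K$ of weight $t$ and the $p_K/p_J$ with $p_K$ of weight $t+1$. Thus $\mathcal A$ and $\mathcal B$ embed $Z$ into a product of two projective spaces, and very ampleness follows.

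The anticanonical bundle of $\Gr$ is $\oo(2M)$, and its invariant sections are those of weight $M^2$. For $M=2t+1$ it descends to $\mathcal A^M\otimes\mathcal B^M$.
\end{proof}

\begin{thm}
\label{group}
Let $p$ be any prime, let $b,b'\geq1$, and let $q$ be a power of $p$ which does not divide $b'$. Assume that $t\geq qb'$ and $M\geq t+q^2(b+b')$. Then the section ring of $\mathcal A^b\otimes\mathcal B^{b'}$ on $Z(t,M)$ needs a generator in degree $q/\gcd(q,b')$.

In particular, let $t$ be large in terms of $p$ and $d$, and consider the very ample line bundle $\Lb{}=\mathcal A\otimes\mathcal B$ on the smooth Fano compactification $Z(t,2t+1)$ of $\PGL_{2t+1}$. Then the section ring of each of $\Lb{},\ldots,\Lb{}^d$ needs generators in all the degrees $p,\ldots,p^d$.
\end{thm}

\begin{proof}
Apply Proposition \ref{obstruction} to the partition $\lambda$ of Lemma \ref{quotient}, with $a=t$, $r=t+q$ and $\tau=b'$. The algebra $\bigoplus_nF_r(n\lambda)$ is a quotient of the section ring, so the first assertion follows. For the second, let $b=b'=k\leq d$, and let $q$ be $p^j$ times the largest power of $p$ dividing $k$, where $1\leq j\leq d$.
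\end{proof}

\begin{rem}
The third hypothesis of Proposition \ref{obstruction} requires $M$ to be much larger than $\lambda_1$. On $X(r,N)$ this is compatible with ampleness, because $N$ can grow while the rank $r$ stays fixed. On the wonderful compactification of $\PGL_M$, an ample line bundle has $\lambda_1-\lambda_M\geq M-1$, so the proposition does not apply. We do not know whether wonderful group compactifications are projectively normal for all ample line bundles in all characteristics.
\end{rem}

\end{document}
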